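# Strong laws for arbitrary Pólya urns under a first moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure asymptotics of every colour in a Pólya urn with finitely many colours and nonnegative integrable replacements. The urn need not be balanced, triangular or irreducible, and some subtractions are allowed. For the continuous-time urn, we find the exact moment condition under which the classical normalisations hold. It is strictly weaker than $L\log L$, and it implies the discrete-time strong law with normalisations $n^\alpha\log^\gamma n$. We also prove convergence of all moments for a class of unbalanced urns.

## 1. Introduction

### Previous results

Write $X_{n,j}$ for the amount of colour $j$ after $n$ draws.

Bose, Dasgupta and Maulik [3] proved that $X_{n,j}/(n^{\alpha_j}\log^{\gamma_j}n)$ converges almost surely and in $L^2$ for deterministic, balanced, triangular replacement matrices. Dasgupta and Maulik [4] removed triangularity, keeping the matrix deterministic and balanced.

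The strongest result for triangular urns is Janson's [7, Theorem 1.8 and Appendix B]. It gives almost sure convergence to positive limits for unbalanced triangular urns whose random replacements lie in $L^p$ for some $p>1$. Janson also treats some subtractions, and proves moment convergence in the balanced case. He leaves open:

1. whether $L\log L$ suffices [7, Remark 2.1];
2. whether there is such a theorem for urns that are neither triangular nor irreducible [7, Remark 1.12];
3. whether moment convergence extends to some class of unbalanced triangular urns [7, after Theorem 1.8].

For irreducible urns the strong law goes back to Athreya and Karlin [2], and Zhang [10] showed that a first moment suffices. Under $L\log L$, Zhang also proved convergence of $X_{n,j}/n$ for reducible urns whose mean matrix has a strictly positive right eigenvector. This does not give the asymptotics of colours of order $o(n)$.

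For decomposable Galton–Watson processes, a closely related integer-valued setting, growth rates under $L\log L$ hypotheses were studied by Kesten and Stigum [8]. Norming without $L\log L$ is due to Seneta [9] and Heyde [5] for one type, and to Hoppe [6] for positively regular multitype processes.

### What is new

* **Theorem 1** gives an almost sure asymptotic equivalent for every colour, with any colour graph, under a first moment only.
* **Theorem 2** gives the exact condition for the classical normalisations in continuous time, and deduces the discrete-time law. This answers questions 1 and 2 together. The $L\log L$ condition is needed only inside certain classes of colours. When it fails elsewhere, the tail of the replacement law can change the limiting constant.
* **Theorem 3** answers question 3 with a condition on the colour graph. For colours in leading classes, defined below, the condition is also necessary.

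The proofs use the Athreya–Karlin embedding, as [7] does, and the exponents are those of [4, 7]. Norming by truncated means is a classical idea for branching processes (see [1]). The use of a moving eigenvector of bounded variation is borrowed from Levinson's asymptotic theory of linear differential equations.

## 2. Setting and results

### The urn

Let $Q$ be a finite set of colours. Compositions are row vectors in $[0,\infty)^Q$, and the initial composition $x$ is deterministic. Colour $i$ has an activity $a_i\ge0$ and a random replacement vector $\xi_i=(\xi_{ij})_{j\in Q}$. We regard $a$ as a column vector. Colour $i$ is *active* if $a_i>0$; otherwise we set $\xi_i=0$.

In continuous time, colour $i$ is drawn at rate $a_iX_i(t)$, and an independent copy of $\xi_i$ is then added to $X(t)$. Let $\tau_n$ be the time of the $n$th draw. Then $X_{n,j}=X_j(\tau_n)$ is the usual discrete-time urn.

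Put $A_{ij}=a_i\mathbb E\xi_{ij}$. Write $i\to j$ if $i\ne j$ and $A_{ij}>0$, and $i\preceq j$ if there is a directed path, possibly empty, from $i$ to $j$. A *class* is a strongly connected component of this graph.

For distinct classes, $D\to C$ means that an edge leads from $D$ to $C$, and $D$ is then a *parent* of $C$. Likewise $D\prec C$ means that a path leads from $D$ to $C$. The blocks of $A$ are $A_{DC}$ and $A_C=A_{CC}$.

Let $\lambda_C$ be the Perron root of $A_C$. Let $\pi_C,v_C$ be positive left and right eigenvectors with $\pi_Cv_C=1$, both equal to $1$ for a singleton. Define
$$\sigma_C=\max\bigl(\{0\}\cup\{\lambda_D:D\prec C\}\bigr),\qquad \rho_C=\lambda_C\vee\sigma_C .$$
Let $\kappa_C$ be the largest $k$ for which there is a chain $C_0\prec\dots\prec C_k\preceq C$ of classes with Perron root $\rho_C$. For $j\in C$ write $\rho_j=\rho_C$ and $\kappa_j=\kappa_C$.

We assume throughout:

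* **(H1)** $\mathbb E|\xi_{ij}|<\infty$ for all $i,j$, and $\xi_{ij}\ge0$ for $i\neq j$.
* **(H2)** $xa>0$, and every colour is reachable from some $i$ with $x_i>0$.
* **(H3)** Almost surely no count becomes negative. If $\mathbb P(\xi_{ii}<0)>0$, then $\xi_{ii}$ is bounded below and $\rho_i>0$.

Let $\Omega_0$ be the event that every active colour is drawn infinitely often. **For nonnegative replacements, (H3) is automatic and $\mathbb P(\Omega_0)=1$.** Indeed, once an active colour is present its rate stays bounded below. It is therefore drawn infinitely often, and all its out-neighbours appear.

There are four kinds of classes:

| Kind | Condition |
|---|---|
| leading | $\lambda_C>\sigma_C$ |
| resonant | $\lambda_C=\sigma_C>0$ |
| driven | $\lambda_C<\sigma_C$ |
| null | $\lambda_C=\sigma_C=0$ |

By (H3), $\rho_C=0$ exactly for null classes. These are singletons $\{j\}$ with $\xi_{jj}=0$. The lexicographic maximum of $(\rho_D,\kappa_D)$ over the parents of $C$ is $(\rho_C,\kappa_C)$ if $C$ is driven. It is $(\rho_C,\kappa_C-1)$ if $C$ is resonant, or null with a parent.

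Let $(\Lambda,K)$ be the lexicographic maximum of all $(\rho_j,\kappa_j)$. If $\Lambda>0$, put
$$\alpha_j=\rho_j/\Lambda,\qquad \gamma_j=\kappa_j-K\alpha_j .$$

For vectors, $|\cdot|$ is the $\ell^1$ norm, and $\sim$ is meant coordinatewise, ignoring coordinates that vanish identically on both sides. We write $f\asymp g$ if $f/g$ eventually lies between two positive finite constants, which may be random.

### The normalising functions

Fix a large $u_0\ge1$. For a leading or resonant class $C$, let $\ell_C(u)$ be the Perron root of
$$A_C[u]=\bigl(a_i\,\mathbb E[\xi_{ij}\wedge(u\vee u_0)]\bigr)_{i,j\in C}.$$
We take $u_0$ so large that all these roots are positive and all $\xi_{ii}\ge-u_0$. For other classes put $\ell_C\equiv\lambda_C$. Define deterministic functions, class by class, by
$$b_C'=\ell_C(b_C)\,b_C+g_C,\qquad g_C=\sum_{D\to C}b_D,\qquad b_C(0)=1. \tag{1}$$
Put $\eta_C(t)=\lambda_C-\ell_C(b_C(t))$.

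Call $C$ a *source* if $\int_0^\infty g_C/b_C\,dt<\infty$. Given positive numbers $w=(w_C)$ indexed by the sources, define $Y=Y^w$ by
$$\begin{aligned}
&Y_C=w_C\,b_C\,\pi_C &&\text{if $C$ is a source},\\
&Y_C'=Y_C(A_C-\eta_CI)+\sum_{D\to C}Y_DA_{DC},\quad Y_C(0)=0&&\text{otherwise}.
\end{aligned}\tag{2}$$
Thus $Y^w(t)$ is linear in $w$, with deterministic coefficients.

### Results

**Theorem 1.** There are random variables $W=(W_C)$, indexed by the sources, such that almost surely on $\Omega_0$ all $W_C\in(0,\infty)$ and
$$X_j(t)\sim Y_j^W(t)\asymp b_C(t)\qquad\text{for every class $C$ and $j\in C$}. \tag{3}$$
If $\Lambda>0$, define $t_n$ for large $n$ by $\sum_Cb_C(t_n)=n$. Then, almost surely on $\Omega_0$,
$$X_{n,j}\sim Y^W_j(t_n)\left(\frac{\Lambda n}{Y^W(t_n)\,a}\right)^{\alpha_j}\asymp b_C(t_n). \tag{4}$$
If $\Lambda=0$, then $X_{n,j}/n^{\kappa_j/K_0}$ tends almost surely to a positive constant, where $K_0=1+\max\{\kappa_i:a_i>0\}$.

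For nonnegative replacements, the variables $W_C$ with $\lambda_C>0$ have a joint density.

Example 2 shows that (4) cannot in general be replaced by convergence under a deterministic normalisation.

For the next theorem put
$$\delta_C(u)=\sum_{i,j\in C}\pi_{C,i}\,a_i\,\mathbb E(\xi_{ij}-u)^+\,v_{C,j},$$
and consider two conditions.

* **(L)** For every leading class $C$, $\ \mathbb E[\xi_{ij}^+\log^+\xi_{ij}^+]<\infty$ for all $i,j\in C$.
* **(R)** For every resonant class $C$, the limit $\theta_C=\lim_{u\to\infty}\delta_C(u)\log u$ exists and is finite.

If all replacements are in $L\log L$, both hold, with $\theta_C=0$. Neither condition restricts replacements between different classes or inside driven classes.

**Theorem 2.** Suppose $\Lambda>0$ and $\mathbb P(\Omega_0)>0$. Consider these statements.

(a) Conditions (L) and (R) hold.

(b) Almost surely on $\Omega_0$, for every $j$, $\ X_j(t)/(t^{\kappa_j}e^{\rho_jt})\to\mathcal X_j\in(0,\infty)$.

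(c) Almost surely on $\Omega_0$, for every $j$, $\ X_{n,j}/(n^{\alpha_j}\log^{\gamma_j}n)\to\widehat{\mathcal X}_j\in(0,\infty)$.

Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). If at least one leading class satisfies the moment condition in (L), all three are equivalent.

Under (a) the limits are as follows. Let $\mathcal H_C=\sum\mathcal X_DA_{DC}$, summed over the parents with lexicographically largest $(\rho_D,\kappa_D)$. Then, with deterministic $c_C>0$,
$$\mathcal X_C=\begin{cases}
c_CW_C\,\pi_C,&C\text{ leading},\\[2pt]
\dfrac{\mathcal H_Cv_C}{\kappa_C+\theta_C/\lambda_C}\,\pi_C,&C\text{ resonant},\\[8pt]
\mathcal H_C(\rho_CI-A_C)^{-1},&C\text{ driven},\\[2pt]
\mathcal H_C/\kappa_C\ \ (\text{or }x_C\text{ if }\kappa_C=0),&C\text{ null},
\end{cases}\tag{5}$$
and
$$\widehat{\mathcal X}_j=\Lambda^{-\gamma_j}\mathcal X_j\,\mathcal N^{-\alpha_j},\qquad
\mathcal N=\frac1\Lambda\sum_{i:\,(\rho_i,\kappa_i)=(\Lambda,K)}a_i\mathcal X_i. \tag{6}$$
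If moreover the replacements are nonnegative and $0<\rho_j<\Lambda$, then $\widehat{\mathcal X}_j$ has a density.

Call a colour $i$ *feeding* if $i\preceq C_0$ for some chain $C_0\prec\dots\prec C_K$ of classes with Perron root $\Lambda$. Feeding colours are active, and their ancestors are feeding.

**Theorem 3.** Suppose that $\Lambda>0$ and that the replacements are nonnegative with all moments finite. Suppose that either

(i) $(\rho_j,\kappa_j)=(\Lambda,K)$, or

(ii) every active colour $i\preceq j$ is feeding.

Then $\sup_{n\ge2}X_{n,j}/(n^{\alpha_j}\log^{\gamma_j}n)$ has all moments finite. Hence the convergence in Theorem 2(c) holds for this $j$ in every $L^p$, $p<\infty$.

Conversely, if $j$ lies in a leading class and is not feeding, then $\mathbb E\widehat{\mathcal X}_j^{\,p}=\infty$ for some $p<\infty$.

Condition (ii) holds for all $j$ whenever there is a unique class with Perron root $\Lambda$ and every active colour leads to it. No balance is required.

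It also holds for all $j$ in a balanced urn, where $\xi_ia=\beta>0$ for every active $i$. There $Aa=\beta a$, so an active class has root $\beta$ if it has no edge to another active class, and a smaller root otherwise. Thus Theorems 2 and 3 include the almost sure convergence, $L^2$ convergence and nondegeneracy in the main theorem of [3].

## 3. Two deterministic lemmas

Functions that we differentiate are continuous and piecewise $C^1$, and we use right derivatives.

Let $\mathcal R_\sigma$ be the set of functions $f$ such that $f\sim F$ for some eventually positive $F$ with $F'/F\to\sigma$. For such $f$, we have $f(t+s)/f(t)\to e^{\sigma s}$ locally uniformly in $s$. Also, for each $\varepsilon>0$ there is $T$ with
$$f(t-s)\le2e^{-(\sigma-\varepsilon)s}f(t)\qquad(T\le t-s\le t).\tag{7}$$
A sum of functions in $\mathcal R_\sigma$ and $\mathcal R_{\sigma'}$ lies in $\mathcal R_{\sigma\vee\sigma'}$.

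**Lemma 4.** Let $B$ be an irreducible matrix with nonnegative off-diagonal entries, or any $1\times1$ matrix. Let $\lambda,\pi,v$ be its Perron data, with $\pi v=1$. Let $u(t)\ge0$ be a row vector, nonzero for large $t$, with
$$u'=uB+o(|u|)+h.$$
Suppose each coordinate of $h$ is zero or belongs to some $\mathcal R_s$. Let $\sigma$ be the largest index that occurs, with $\sigma=-\infty$ if $h=0$.

(a) If $\sigma>\lambda$, then $u\sim h(\sigma I-B)^{-1}$.

(b) If $\sigma\le\lambda$, then $|h|=o(|u|)$ and $u\sim(uv)\pi$.

In both cases $u_j'/u_j\to\lambda\vee\sigma$ for every $j$.

*Proof.* We use the Perron–Frobenius limit $e^{s(B-\lambda I)}\to v\pi$. Put $z=uv$ and $g=hv$. Then $z'=\beta z+g$ with $\beta(t)\to\lambda$, so
$$z(t)=z(T)e^{\int_T^t\beta}+\int_0^{t-T}g(t-s)\,e^{\int_{t-s}^t\beta}\,ds.\tag{8}$$

(a) By (7) and (8), $z=O(g)$. Hence $u'=uB+\tilde h$ with $\tilde h=h+o(g)$, and
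$$u(t)=u(T)e^{(t-T)B}+\int_0^{t-T}\tilde h(t-s)e^{sB}\,ds.$$
For fixed $s$ we have $\tilde h(t-s)=e^{-\sigma s}h(t)+o(g(t))$. Dominated convergence, justified by (7), gives $u=h(\sigma I-B)^{-1}+o(g)$. All entries of $(\sigma I-B)^{-1}$ are positive, so (a) follows. Substituting in the equation gives $u'=\sigma u+o(g)$.

(b) If $h\ne0$, then (8) gives $\liminf z/g\ge\int_0^de^{(\lambda-\sigma)s}ds\ge d$ for every $d>0$. So in all cases $g=o(z)$, $z'/z\to\lambda$ and $u'=uB+o(z)$. For fixed $d$ it follows that
$$\frac{u(t)}{z(t)}=\frac{u(t-d)}{z(t-d)}\,e^{d(B-\lambda I)}+o(1).$$
As $d\to\infty$, $pe^{d(B-\lambda I)}\to\pi$ uniformly over $p\ge0$ with $pv=1$. Hence $u/z\to\pi$, and then $u'/z\to\lambda\pi$. ∎

**Lemma 5.** Let $\ell:[0,\infty)\to(0,\infty)$ be nondecreasing and Lipschitz, with finite limit $\lambda$.

(a) If $f_1,f_2\in\mathcal R_\lambda$ and $f_1\asymp f_2$, then $\int^\infty|\ell(f_1)-\ell(f_2)|\,dt<\infty$.

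(b) Suppose $V_1,V_2\in\mathcal R_\lambda$ satisfy
$$V_k'=(\ell(V_k)+e_k)V_k+G_k,\qquad\int^\infty|e_k|\,dt<\infty.$$
Suppose either $G_1=G_2=0$, or $G_1,G_2\in\mathcal R_\lambda$ and $G_1\asymp G_2$. Then $V_1\asymp V_2$.

*Proof.* (a) Choose $F\sim f_1$ with $F'/F\to\lambda>0$. For some $d$ and all large $t$, both $f_k(t)$ lie in $[F(t-d),F(t+d)]$. The integrand is then at most $\ell(F(t+d))-\ell(F(t-d))$. The integral of this telescopes and is at most $2d\lambda$.

(b) Put $V^-=V_1\exp(-\int_t^\infty|e_1|)$ and $V^+=V_2\exp(\int_t^\infty|e_2|)$. Since $\ell$ is nondecreasing, for large $T$ and all $t\ge T$,
$$(V^-)'\ge\ell(V^-)V^-+\tfrac12G_1,\qquad (V^+)'\le\ell(V^+)V^++2G_2.$$
By (7) we can choose $d$ so that $V^-(T+d)\ge V^+(T)$ and $G_1(t+d)\ge4G_2(t)$ for all $t\ge T$. The map $u\mapsto u\ell(u)$ is locally Lipschitz, so the scalar comparison principle gives $V^+(t)\le V^-(t+d)$ for $t\ge T$. Thus $V_2=O(V_1)$. The reverse bound follows by symmetry. ∎

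## 4. Proof of Theorem 1

### 4.1 A first approximation

Put $U(t)=\int_0^tX(s)\,ds$. We use the standard random time-change construction. Let $\Pi_i$ be independent Poisson processes of rates $a_i$, whose points carry independent copies of $\xi_i$. Let $S_i(u)$ be the sum of the marks of $\Pi_i$ up to time $u$. The composition and the total number of draws are
$$X(t)=x+\sum_iS_i(U_i(t)),\qquad N(t)=\sum_i\Pi_i(U_i(t)).\tag{9}$$
Since $S_i(u)=O(1+u)$ almost surely, Gronwall's inequality excludes explosion.

On $\Omega_0$ we have $U_i\to\infty$ for every active $i$. The strong law of large numbers therefore gives $N(t)\sim U(t)a$ and
$$U_j'=X_j=x_j+(A_{jj}+o(1))U_j+\sum_{i\to j}(A_{ij}+o(1))U_i.\tag{10}$$
Write $H_C=\sum_{D\to C}X_DA_{DC}$.

**Lemma 6.** Almost surely on $\Omega_0$, every $X_j$ and $U_j$ belongs to $\mathcal R_{\rho_j}$, and $X_j/U_j\to\rho_j$. Moreover:

(a) If $C=\{j\}$ is null without parents, then $X_j\equiv x_j$. If it is null with parents, then $X_j\sim\int_0^tH_C$. In both cases $X_j\sim c_jt^{\kappa_j}$ with deterministic $c_j>0$.

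(b) If $C$ is driven, then $X_C\sim H_C(\rho_CI-A_C)^{-1}$.

(c) If $C$ is leading or resonant, then $X_C\sim(X_Cv_C)\pi_C$. Also $X_i=o(|X_C|)$ for each $i\notin C$ with an edge into $C$.

*Proof.* Use induction along $\prec$. Part (a) follows from (10), in which the diagonal term is absent.

Otherwise (10) reads $U_C'=U_CA_C+o(|U_C|)+h$, where $h$ collects $x_C$ and the terms with $i\notin C$. By induction and (H2), the largest index among the coordinates of $h$ is $\sigma_C$. Lemma 4 gives $X_j/U_j\to\rho_C>0$ for $j\in C$.

In the driven case, the induction hypothesis gives $H_C=\rho_Ch+o(|h|)$, so Lemma 4(a) yields (b). In the remaining cases Lemma 4(b) yields (c), since $X_i=O(U_i)=O(|h|)=o(|U_C|)$. ∎

### 4.2 Reduction to a scalar equation

The errors $o(1)$ in (10) need not be integrable in time. The next lemma identifies their cumulative effect.

Let $C$ be leading or resonant, and drop the index $C$ from $\lambda,\pi,v,\ell$. Let $v[u]$ be the right Perron vector of $A_C[u]$, normalised by $\pi v[u]=1$.

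The matrices $A_C[u]$ lie in the compact convex set $\{B:A_C[u_0]\le B\le A_C\}$ of irreducible matrices. A Perron root is simple, so the root and the normalised vector are Lipschitz functions on this set. The entries of $A_C[u]$ are bounded, nondecreasing and Lipschitz in $u$. Consequently:

* $\ell$ satisfies the hypotheses of Lemma 5;
* $v[u]$ is continuous, has finite total variation, and tends to $v$.

**Lemma 7.** Put $G=H_Cv$. Almost surely on $\Omega_0$, there is a function $V\sim X_Cv$ such that, for large $t$,
$$V'=(\ell(V)+e)V+(1+o(1))G,\qquad\int^\infty|e|\,dt<\infty.$$

*Proof.* Let $P$ be the set of colours that lie in $C$ or have an edge into $C$. Only draws of these colours change $X_C$. Define
$$z(t)=u_0+U_C(t)v,\qquad Z(t)=X_C(t)\,v[z(t)].$$
The process $z$ is continuous, adapted and nondecreasing. By Lemma 6, on $\Omega_0$ we have $Z\sim z'\sim\lambda z$, and $X_i=O(z')$ for $i\in P$. Since $\int_0^\infty(1\wedge y/z)^2dz=2y$ for $y\ge0$, substituting $z=z(s)$ and using (H1) gives
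$$\sum_{i\in P}\int_0^\infty a_iX_i(s)\;\mathbb E_\xi\Bigl[\Bigl(1\wedge\frac{|\xi_i|}{z(s)}\Bigr)^2\Bigr]ds<\infty\quad\text{a.s. on }\Omega_0.\tag{11}$$
Here $\mathbb E_\xi$ integrates only over $\xi_i$.

We use a standard martingale fact. Let $f(s,y)$ be bounded and predictable. Let sums run over draws of colours in $P$, with $s$ the time and $y$ the added vector. On the event
$$\sum_{i\in P}\int_0^\infty a_iX_i(s)\,\mathbb E_\xi f(s,\xi_i)^2\,ds<\infty,$$
almost surely $\sum f(s,y)^2<\infty$, and
$$\sum_{s\le t}f(s,y)-\int_0^t\mu(s)\,ds\ \text{ converges, where }\ \mu(s)=\sum_{i\in P}a_iX_i(s)\,\mathbb E_\xi f(s,\xi_i).\tag{12}$$
To see this, stop when the continuous compensator of $\sum f^2$ reaches $k$. The stopped sum of squares has mean at most $k$, and the stopped process in (12) is an $L^2$-bounded martingale. Then let $k\to\infty$.

Apply this first to $1\wedge|y|/z(s)$. By (11), only finitely many of these draws have $|y|>z(s)$. Next apply it to
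$$f(s,y)=\frac{\sum_{j\in C}(y_j\wedge z(s))\,v_j[z(s)]}{Z(s-)\vee(\lambda z(s)/2)}.$$
Because $y_j\ge-u_0\ge -z(s)$, we have $|f(s,y)|\le c\,(1\wedge|y|/z(s))$ with deterministic $c$. So (11) applies again.

After some finite time $T$, each draw therefore multiplies $Z$ by exactly $1+f(s,y)$, and
$$\sum_{s>T}|\log(1+f)-f|<\infty.$$
Between draws, $d\log Z=X_C\,dv[z]/Z$. This contribution has finite total variation on $[T,\infty)$, because $|X_C|/Z$ is bounded. By (12), $\log Z(t)-\int_T^t\mu$ converges to a finite limit.

For $s>T$ other than draw times, the colours in $C$ contribute $X_CA_C[z]v[z]/Z=\ell(z)$ to $\mu$. The other colours contribute $(1+o(1))G/Z$. Put $V=c'\exp\int_T^t\mu$, with $c'$ chosen so that $V\sim Z$. Then
$$V'=\ell(z)V+(1+o(1))G.$$
Finally, $e=\ell(z)-\ell(V)$ is integrable by Lemma 5(a). ∎

### 4.3 Proof of (3)

For leading and resonant classes, $b_C(t)\ge e^{\ell_C(0)t}\to\infty$. So $\eta_C\to0$ for every class. Lemma 4 in dimension one and induction give $b_C'/b_C\to\rho_C$. In particular:

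* a leading class is a source, since $g_C/b_C$ decays exponentially;
* a driven class is not a source, since $g_C/b_C\to\rho_C-\lambda_C>0$;
* for a null class, $b_C$ is a polynomial of degree $\kappa_C$, so $C$ is a source exactly when it has no parent.

We prove (3) by induction along $\prec$, defining $W_C$ when we reach a source. Assume (3) for all classes preceding $C$, and put $H_C^Y=\sum_{D\to C}Y_DA_{DC}$. If $C$ has parents, then $H_C\sim H_C^Y$ and $|H_C|\asymp g_C$. Otherwise all three vanish.

*Null classes.* If $C$ has no parent, take $W_C=x_C$. Otherwise
$$X_C\sim\int_0^tH_C\sim\int_0^tH_C^Y=Y_C\asymp b_C,$$
since the integrals diverge.

*Driven classes.* Lemma 4(a) gives $Y_C\sim H^Y_C(\rho_CI-A_C)^{-1}$ and $b_C\asymp g_C$. Now use Lemma 6(b).

*Leading and resonant classes.* Take $V$ from Lemma 7, so that $X_C\sim V\pi$. Lemma 5(b) gives $V\asymp b_C$. In the leading case we apply it after absorbing the integrable ratios $G/V$ and $g_C/b_C$ into $e_1$ and $e_2$. By Lemma 5(a),
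$$V'=(\ell(b_C)+\tilde e)V+(1+o(1))G,\qquad\int^\infty|\tilde e|\,dt<\infty.$$
Put
$$\beta(t)=\exp\int_0^t\ell(b_C),\qquad J(t)=\frac{V(t)}{\beta(t)}\exp\int_t^\infty\tilde e .$$
Then
$$J'=(1+o(1))\frac G\beta,\qquad J\sim\frac V\beta\asymp\frac{b_C}\beta=\exp\int_0^t\frac{g_C}{b_C}.\tag{13}$$

If $C$ is a source, $J$ is positive, bounded and eventually nondecreasing. So $V/b_C$ has a limit $W_C\in(0,\infty)$, as required.

If $C$ is not a source, then $J\to\infty$. By (2), $(Y_Cv/\beta)'=H_C^Yv/\beta\sim J'$, so $Y_Cv\sim\beta J\sim V$. Lemma 4(b) gives $Y_C\sim(Y_Cv)\pi$. Hence $Y_C\sim X_C$, and (3) is proved.

### 4.4 Discrete time

Suppose $\Lambda>0$, and put $b=\sum_Cb_C$, so that $b'/b\to\Lambda$. An inactive class is null or driven, and its parents are active. Hence the active classes account for $b$ up to a bounded factor, and
$$N(t)\sim U(t)a\sim Y(t)a/\Lambda\asymp b(t).$$
Since $N(\tau_n)=n=b(t_n)$, the differences $d_n=\tau_n-t_n$ are bounded. Therefore
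$$n\sim e^{\Lambda d_n}Y(t_n)a/\Lambda,\qquad X_{n,j}\sim e^{\rho_jd_n}Y_j(t_n).$$
Eliminating $d_n$ proves (4).

If $\Lambda=0$, all classes are null. Lemma 6(a) gives $N(t)\sim ct^{K_0}$ with deterministic $c>0$, and the claim follows.

### 4.5 The joint density

Let the replacements be nonnegative. List the classes in an order compatible with $\prec$, and let $C$ be a source with $\lambda_C>0$.

Condition on the times and replacement vectors of all draws from earlier classes. This fixes the earlier $W_D$ and the batches of balls entering $C$, where $x_C$ counts as a batch at time $0$. The rates are linear in the state, so the process has the branching property. Thus $X_C=X^1+X^2$ with conditionally independent summands, where $X^1$ is the progeny in $C$ of the first nonzero batch.

The urn restricted to $C$ has normalisation $b^0$, where $(b^0)'=\ell(b^0)b^0$. Since $g_C/b_C$ is integrable, Lemma 5(b) gives $b^0\asymp b_C$. By Lemma 5(a), $(\log(b_C/b^0))'$ is integrable, so $b_C/b^0$ has a positive finite limit.

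Let $\chi$ be the exponential waiting time from the arrival of the first batch until the first draw in $X^1$. Applying (3) to $X^1$ after that draw gives
$$X^1(t)v/b_C(t)\to e^{-\lambda_C\chi}W',$$
with $W'\in(0,\infty)$ conditionally independent of $\chi$. This limit has a conditional density. So does $W_C$, which is its sum with a conditionally independent variable. Induction over the sources gives a joint density. ∎

## 5. Proof of Theorem 2, and examples

Let $C$ be leading or resonant. For $u\ge u_0$, the eigenvector equations give
$$\lambda-\ell(u)=\pi\,(A_C-A_C[u])\,v[u]=(1+o(1))\,\delta_C(u).$$
Thus $\eta=\eta_C$ is nonnegative and nonincreasing, and
$$\eta(t)=(1+o(1))\,\delta_C(b_C(t)),\qquad\log b_C(t)\sim\lambda t.\tag{14}$$

**(a) ⇔ (b).** Assume that the convergence in (b) holds for all parents of $C$. We show that it holds for $C$ exactly when $C$ satisfies its part of (a). Both implications then follow by induction.

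For null and driven classes there is no condition, and Lemma 6 gives (b) and (5).

Let $C$ be leading. Then $X_C\sim W_Cb_C\pi$, and
$$e^{-\lambda t}b_C(t)=\exp\Bigl(\int_0^tg_C/b_C-\int_0^t\eta\Bigr).$$
This has a positive limit exactly when $\int^\infty\eta<\infty$. By (14) and the substitution $u=b_C(t)$, this is equivalent to $\int^\infty\delta_C(u)\,du/u<\infty$. That is the moment condition in (L), because
$$\int_1^\infty(y-u)^+\frac{du}u=y\log y-y+1\qquad(y\ge1).$$

Let $C$ be resonant, and put $\kappa=\kappa_C\ge1$. By (3) and the assumption on the parents, $g_C\asymp t^{\kappa-1}e^{\lambda t}$. If $C$ were a source, (13) would give $b_C=O(e^{\lambda t})$, and $g_C/b_C$ would not be integrable. So $C$ is not a source. By (2), $F=e^{-\lambda t}Y_Cv$ satisfies
$$F'=-\eta F+(m+o(1))\,t^{\kappa-1},\qquad m=\mathcal H_Cv>0.\tag{15}$$
By (14), the condition in (R) says that $t\eta(t)$ has a finite limit $c$, and then $c=\theta_C/\lambda$.

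Suppose this holds. In the variable $s=\log t$, (15) becomes
$$dF/ds=-(c+o(1))F+(m+o(1))e^{\kappa s}.$$
Lemma 4(a) gives $F\sim mt^\kappa/(\kappa+c)$. This proves (b) and (5) for $C$.

Conversely, suppose $F\sim m_1t^\kappa$ with $0<m_1<\infty$. Integrating (15) gives
$$\int_0^t\eta(s)s^\kappa\,ds=(c/\kappa+o(1))\,t^\kappa,\qquad c=m/m_1-\kappa.$$
Since $\eta$ is nonincreasing, integration over $[t,rt]$ with $r>1$ gives
$$t\eta(t)\,\frac{r^{\kappa+1}-1}{\kappa+1}\ge c\,\frac{r^\kappa-1}\kappa+o(1).$$
Letting $r\downarrow1$ yields $\liminf t\eta(t)\ge c$. Integration over $[rt,t]$ with $r\uparrow1$ likewise yields $\limsup t\eta(t)\le c$. So $C$ satisfies the condition in (R).

**(b) ⇒ (c).** We have $N(t)\sim X(t)a/\Lambda\sim\mathcal Nt^Ke^{\Lambda t}$ with $0<\mathcal N<\infty$. Hence $\tau_n\sim\Lambda^{-1}\log n$ and $e^{\Lambda\tau_n}\sim n/(\mathcal N\tau_n^K)$. Substituting in (b) gives (c) and (6).

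If $\rho_j>0$, then (5) expresses $\mathcal X_j$ as a nonzero linear form in the $W_D$ with $D$ leading and $\lambda_D=\rho_j$. Similarly $\mathcal N$ involves only those with $\lambda_D=\Lambda$. The density assertion now follows from Theorem 1.

**(c) ⇒ (b) under the extra hypothesis.** Let $i$ lie in a leading class that satisfies the moment condition. The argument for leading classes did not use the assumption on parents, so $X_i(t)\sim\mathcal X_ie^{\rho_it}$. Comparing with (c) gives $e^{\Lambda\tau_n}\sim c\,n(\log n)^{-K}$ for a random $c\in(0,\infty)$.

Hence $\tau_{n+1}-\tau_n\to0$. Also, for every $j$, the ratio of $\tau_n^{\kappa_j}e^{\rho_j\tau_n}$ to $n^{\alpha_j}\log^{\gamma_j}n$ has a positive finite limit. Since $X$ is constant on $[\tau_n,\tau_{n+1})$, (b) follows. ∎

Both examples below have two colours, unit activities and $x=(1,1)$.

**Example 1: the tail changes the constant.** Let $\xi_1=(1,1)$ and $\xi_2=(0,\zeta)$, where $\zeta\ge0$ and $\mathbb E\zeta=1$. Colour 1 is leading and colour 2 is resonant. Lemma 6 gives $X_{n,2}/n\to1$.

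By Theorem 2, $X_{n,1}\log n/n$ has a positive finite almost sure limit if and only if
$$\theta=\lim_{u\to\infty}\mathbb E(\zeta-u)^+\log u$$
exists and is finite. In that case
$$X_{n,1}\sim(1+\theta)\,\frac n{\log n}\qquad\text{a.s.}$$
Every $\theta>0$ occurs: take $\mathbb P(\zeta>u)\sim\theta/(u\log^2u)$. So the limit is deterministic, but is not determined by the mean matrix.

**Example 2: a deterministic normalisation need not exist.** Let $\xi_1=(\zeta_1,0)$ and $\xi_2=(0,\zeta_2)$, and put $m_r=\exp(4^{r^2})$. For $r\ge1$ with $r\equiv k\pmod2$, let $\mathbb P(\zeta_k=m_r)=4^{-r}/m_r$. Place the remaining mass on $\{0,2\}$ so that $\mathbb E\zeta_k=1$.

With $u_0=1$ we have $1/3\le\ell_k\le1$. The function $b_k$ reaches $u$ at time
$$T_k(u)=\int_1^u\frac{dw}{w\,\ell_k(w)}.$$
For $r\equiv k \pmod 2$, $r\ge2$ and $w\in[m_{r-1},m_r/2]$, we have $\ell_{3-k}(w)-\ell_k(w)\ge4^{-r}(\frac12-\frac4{15})$. Since $4^{-r}\log m_r/\log m_{r-1}\to\infty$, the difference $T_1-T_2$ is unbounded above and below. Hence $b_1/b_2$ has lower limit $0$ and upper limit $\infty$.

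By (4),
$$\frac{X_{n,1}}n\sim\frac{W_1b_1(t_n)}{W_1b_1(t_n)+W_2b_2(t_n)}.$$
As $t_{n+1}-t_n\to0$, this tends to $1$ along one deterministic subsequence and to $W_1/(W_1+W_2)$ along another. The latter variable has a density.

Suppose $X_{n,1}/c_n$ converged in distribution to a limit in $(0,\infty)$ for some deterministic $c_n$. The first subsequence would force this limit to be constant, and the second would force it to be nonconstant. So no such $c_n$ exists.

## 6. Proof of Theorem 3

The letter $\Gamma$ denotes a random variable, at least $1$, with all moments finite. It may change from line to line, but never depends on $t$ or $n$. The letter $c$ denotes positive deterministic constants.

Doob's inequality for averages of independent copies of the $\xi_i$ gives
$$|X(t)|\le\Gamma\,(1+N(t)).\tag{16}$$
This proves case (i), where $\alpha_j=1$ and $\gamma_j=0$.

For case (ii) we use the expansion
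$$e^{tA}a=e^{\Lambda t}\bigl(t^K\varphi+O((1+t)^{K-1})\bigr),\qquad A\varphi=\Lambda\varphi,\tag{17}$$
where $\varphi\ge0$, and $\varphi_i>0$ exactly when $i$ is feeding.

To verify it, expand $e^{tA}$ by variation of constants as a sum over paths of classes. All terms are nonnegative, and $e^{tA_C}\sim e^{\lambda_Ct}v_C\pi_C$. A path through exactly $k\ge1$ classes with root $\Lambda$ therefore contributes order $t^{k-1}e^{\Lambda t}$. Other paths contribute exponentially less. Since $\Lambda$ is the only eigenvalue with real part $\Lambda$, the Jordan form gives (17).

**Step 1: restarting the urn.** Fix $q\ge1$, and let $z_q$ be the constant chosen in Step 3. Let $\nu$ be the first $n\ge0$ with $X(\tau_n)\varphi\ge z_q$, where $\tau_0=0$. Let $Q'$ be the set of colours satisfying (ii). It contains the feeding colours and is closed under taking ancestors.

For a feeding colour $i$ we have $a_i\mathbb E[\xi_i\varphi]=\Lambda\varphi_i>0$. The number of independent copies of $\xi_i\varphi$ needed for their sum to reach $z_q$ thus has an exponential tail. This number bounds the number of draws of $i$ up to $\tau_\nu$. Colours in $Q'$ receive balls only from feeding colours, so $X_{\nu,k}\le\Gamma$ for $k\in Q'$.

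Restart time at $\tau_\nu$, and discard the balls then present whose colours are outside $Q'$, together with their progeny. By the branching property, this leaves the $Q'$-coordinates unchanged and can only decrease the number of draws.

In Steps 2–5, $X(t),U(t),N(t)$ refer to the restarted process. Its initial state $y$ satisfies $|y|\le\Gamma$ and $y\varphi\ge z_q$. Both (9), with $y$ in place of $x$, and (16) hold for it.

**Step 2: upper bounds.** The inequalities of Doob and Rosenthal, applied on dyadic intervals, give
$$|S_{ik}(u)-A_{ik}u|+|\Pi_i(u)-a_iu|\le\Gamma(1+u)^{3/4}\qquad(u\ge0).\tag{18}$$
We claim that, for every class $C$,
$$|X_C(t)|\le\Gamma(1+t)^{\kappa_C}e^{\rho_Ct}.\tag{19}$$

Use induction along $\prec$. The initial balls and the input from parents total at most $\Gamma(1+\sum_{D\to C}|U_D|)$. This proves (19) for null classes.

Otherwise put $\rho=\rho_C>0$ and $z=1+U_Cv_C$. By (9) and (18),
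$$X_Cv_C=z'\le\lambda_Cz+\Gamma z^{3/4}+\Gamma\sum_{D\to C}|U_D|.\tag{20}$$
Young's inequality gives $\Gamma z^{3/4}\le e^{-\rho t/4}z+\Gamma^4e^{3\rho t/4}$. Since $e^{-\rho t/4}$ is integrable, Gronwall's inequality and the induction hypothesis give
$$z(t)\le\Gamma e^{\lambda_Ct}+\Gamma\int_0^te^{\lambda_C(t-s)}\Bigl(e^{3\rho s/4}+\sum_{D\to C}|U_D(s)|\Bigr)ds\le\Gamma(1+t)^{\kappa_C}e^{\rho t}.$$
Substituting in (20) proves (19).

**Step 3: negative moments.** Put $Z=X\varphi$, which is nondecreasing, and $\psi(z)=z^{-q}+z^{-q-1/2}$.

For non-feeding $i$ we have $\xi_i\varphi=0$. Hence $\sum_ia_iX_i\,\mathbb E(\xi_i\varphi)^2\le cZ$. Since $\psi''$ is decreasing, Taylor's formula bounds the drift of $\psi(Z)$ by
$$\Lambda Z\psi'(Z)+cZ\psi''(Z)=-q\Lambda\psi(Z)-\tfrac\Lambda2Z^{-q-1/2}+O(Z^{-q-1}).$$
Choose $z_q\ge1$ so that this is at most $-q\Lambda\psi(Z)$ whenever $Z\ge z_q$. The choice does not depend on the initial state.

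Then $e^{q\Lambda t}\psi(Z(t))$ is a nonnegative supermartingale. By the maximal inequality,
$$M=1\vee\sup_{t\ge0}\frac{e^{\Lambda t}}{Z(t)}\qquad\text{satisfies}\qquad\mathbb P(M>r)\le2r^{-q}\quad(r\ge1).\tag{21}$$

**Step 4: a lower bound on the number of draws.** By (9), (18) and (19),
$$U'=UA+\mathcal E,\qquad|\mathcal E(t)|+|N(t)-U(t)a|\le\Gamma e^{4\Lambda t/5}.$$
Thus $U(t)=\int_0^t\mathcal E(s)e^{(t-s)A}ds$. For $t\ge1$ and $0\le s\le t$, (17) gives
$$\bigl|e^{(t-s)A}(a-t^K\varphi)\bigr|\le c\,(1+s)\,t^{K-1}e^{\Lambda(t-s)}.$$
Integrating, we obtain
$$|N(t)-t^KU(t)\varphi|\le\Gamma t^{K-1}e^{\Lambda t}\qquad(t\ge1).\tag{22}$$

Also $U(t)\varphi=\int_0^tZ\ge ce^{\Lambda t}/M$ for $t\ge1$. So $N(t)\ge ct^Ke^{\Lambda t}/(2M)$ once $t\ge T_0:=1+2\Gamma M/c$.

For $t\le T_0$, (16) gives $e^{\Lambda t}\le MZ(t)\le\Gamma M(1+N(t))$. Combining the two ranges,
$$(1+t)^Ke^{\Lambda t}\le R\,(1+N(t))\quad(t\ge0),\qquad R=\Gamma M^{K+1}.\tag{23}$$

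**Step 5: conclusion.** Let $j\in Q'$ and $n\ge\nu\vee2$, and put $s=\tau_n-\tau_\nu$. Then $X_{n,j}=X_j(s)$ and $N(s)\le n$. By (23), $(1+s)^Ke^{\Lambda s}\le m:=2Rn$.

Hence $s\le s_m$, where $(1+s_m)^Ke^{\Lambda s_m}=m$. The ratio $(1+s_m)/\log m$ lies between positive deterministic constants. So (19) gives
$$X_{n,j}\le\Gamma\,m^{\alpha_j}\log^{\gamma_j}m\le\Gamma R^2\,n^{\alpha_j}\log^{\gamma_j}n.$$

For $2\le n<\nu$ we have $X_{n,j}\le y_j\le\Gamma$, and $n^{\alpha_j}\log^{\gamma_j}n$ is bounded away from $0$. The supremum in Theorem 3 is therefore at most $\Gamma M^{2K+2}$. By (21) and Hölder's inequality, it lies in $L^p$ whenever $(2K+2)p<q$. Since $q$ is arbitrary, all its moments are finite. Dominated convergence gives convergence in $L^p$.

**The converse.** Return to the original urn. Let $j$ lie in a leading class $D$ that is not feeding. The proof of (22) did not use the restart, so
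$$\mathcal N=\lim_{t\to\infty}e^{-\Lambda t}U(t)\varphi.$$
Thus $\mathcal N$ depends only on the feeding colours, which evolve autonomously.

Condition on $X(1)$, on the event $X_D(1)\ne0$, which has positive probability. The progeny of the $D$-balls present at time $1$ contains no feeding colour. By the branching property and Theorem 2, $\mathcal X_j\ge\mathcal X'$ for a positive variable $\mathcal X'$ that is conditionally independent of the feeding colours.

Let $\chi$ be the waiting time from time $1$ to the next draw of a feeding colour. It is exponential with rate $r=\sum_{i\text{ feeding}}a_iX_i(1)$. We have $\mathcal N=e^{-\Lambda\chi}\mathcal N'$, where $\mathcal N'\in(0,\infty)$ is conditionally independent of $\chi$. By (6),
$$\widehat{\mathcal X}_j\ge\Lambda^{-\gamma_j}\,\mathcal X'\,(\mathcal N')^{-\alpha_j}\,e^{\rho_j\chi},$$
and the three random factors are positive and conditionally independent. The conditional $p$th moment is therefore infinite when $r\le p\rho_j$. For large $p$, the event $\{X_D(1)\ne0,\ r\le p\rho_j\}$ has positive probability. Hence $\mathbb E\widehat{\mathcal X}_j^{\,p}=\infty$. ∎
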